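# Singularities of the inverse of an elementary function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit a quadratic rational expression in seven logarithms whose inverse has an essential singularity over every complex number, each at the end of a path of finite length. For linear fractional expressions in logarithms we prove that only finitely many points can behave in this way.

## §0. Introduction

A point $b$ is *singular* for a multivalued analytic function if some germ of the function can be continued along a path ending at $b$, but not to the endpoint itself. Topological Galois theory rests on the fact that functions given by formulas have few such points.

**Theorem (Khovanskii [Kh]).** *The class of multivalued functions with at most countably many singular points is closed under arithmetic operations, composition, differentiation, integration and the solution of algebraic equations. In particular, it contains all elementary functions.*

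This leaves the question whether countability survives when one solves an elementary equation $\Phi(t)=x$ for $t$. The question also has a weaker form, familiar from differential equations [FH], in which only paths of finite length are allowed. We answer both forms negatively.

Put $\ell_j(t)=(2\pi i)^{-1}\log(t-j)$ for $1\le j\le 7$.

**Main Theorem.** *Let*
$$\Phi=\frac{\ell_7(\ell_1+i\ell_2)+\ell_4+i\ell_5}{\ell_7\ell_3+\ell_6},$$
*and let $\psi$ be a holomorphic local inverse of a branch of $\Phi$ at a point $x_0\in\mathbb C$. For every $b\in\mathbb C$ there is a path $\delta:[0,1]\to\mathbb C$ of finite length from $x_0$ to $b$ such that:*

1. *$\psi$ can be continued holomorphically along $\delta|_{[0,1)}$;*
2. *the values of this continuation accumulate at every point of $\mathbb P^1$ as the parameter tends to $1$.*

Without the condition on the length, the density of rational directions already produces many singular points.

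**Example.** Let $\Phi_0=(\ell_1+i\ell_2)/\ell_3$. A fixed small lasso around $j$ adds $1$ to $\ell_j$ and leaves the other two logarithms unchanged. Hence every walk $k(1),k(2),\dots$ in $\mathbb Z^3$ with unit steps is followed by $(\ell_1,\ell_2,\ell_3)$ up to a bounded error. Choose the walk within bounded distance of the ray through $(\operatorname{Re}b,\operatorname{Im}b,1)$. Then $\Phi_0\to b$, while $t$ has no limit. So every $b$ is singular for the inverse of $\Phi_0$. ∎

The same mechanism gives the asymptotic values of $\zeta(z)/z$, where $\zeta$ is the Weierstrass function. It cannot give the Main Theorem: by Theorem (2.1), the paths in the Example have infinite length for all but finitely many $b$. To obtain finite length we keep two rational approximations of $b$ and improve them in turn. The seventh logarithm hides whichever one is being changed.

The construction also gives a system that is integrable in closed form but has no control on its movable singularities.

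**Corollary.** *There is a rational vector field on $\mathbb C^8$ with seven independent elementary first integrals and the following property. Every solution starting in a certain dense Zariski open set has a singularity over every point of the time plane. This singularity is reached along a path of finite length, and the first coordinate has no limit there.*

Inverse functions with many singular points are classical. Gross [Gr] constructed an entire function for which every number is an asymptotic value. Calsamiglia, Deroin, Frankel and Guillot [CDFG] found holonomy maps of algebraic foliations with uncountable singular sets. The point of the Main Theorem is that the function is elementary and the paths have finite length.

Continuation of implicit functions is also the basis of Wilkie's approach [Wi] to Zilber's quasiminimality conjecture for the complex exponential field; see [BK] and [De] for that conjecture. The present note falls short of deciding it. Nor does it decide Wilkie's continuation property, which concerns straight segments. Proposition (2.2) shows only that the version for paths of finite length is false.

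## §1. Proof of the Main Theorem and the Corollary

For the Corollary we allow additive constants in the logarithms. Fix $\kappa_1,\dots,\kappa_7\in\mathbb C^\times$, put $U=\mathbb C\setminus\{1,\dots,7\}$, and let
$$\mathcal R=\{(t,z)\in U\times\mathbb C^7 \mid e^{2\pi i z_j}=\kappa_j(t-j)\text{ for all }j\}.$$
The Main Theorem is the case $\kappa_j=1$. A loop around $j$ adds $1$ to $z_j$, so $\mathcal R$ is a connected covering of $U$ with group $\mathbb Z^7$. Replacing $\ell_j$ by $z_j$, we regard $\Phi$ as a meromorphic function on $\mathcal R$. It is well defined and nonconstant, because a translate of $\mathbb Z^7$ is Zariski dense in $\mathbb C^7$.

Take $t=i$ as base point, and choose $(i,z^0)\in\mathcal R$ with $\operatorname{Re}z^0_7\ge0$. For $k\in\mathbb Z^7$ write $p(k)=(i,z^0+k)$.

For a function $f$ on a compact arc, put
$$\|f\|=\sup|f|+\int|df|.$$
This norm is submultiplicative. In particular, $\|f\|\le\frac12$ implies $\|(1+f)^{-1}\|\le2$.

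**Claim 1.** *There is a constant $C_0$ with the following property. Suppose that $k,k'\in\mathbb Z^7$ differ only in the $j$-th coordinate, and $k'_j-k_j=m\ne0$. Then $p(k)$ and $p(k')$ are joined by an arc on which:*

1. *$\|z_h-k_h\|\le C_0$ for $h\ne j$;*
2. *$\|z_j-k_j\|\le C_0|m|$;*
3. *$z_j$ runs once through a vertical, a horizontal and a vertical segment, in that order.*

*Proof.* Let $t$ move along the segment from $i$ towards $j$ until $|t-j|=1/(2|m|)$. Let it then turn $m$ times around $j$ on this circle and return along the same segment.

This loop has length at most $2|i-j|+\pi$. Its distance from the punctures $h\neq j$ is bounded below independently of $m$, and its winding number around them is zero. This gives (1).

On the segment $\arg(t-j)$ is constant, and on the circle $|t-j|$ is constant. This gives (3). The horizontal segment has length $|m|$, and each vertical one has length $(2\pi)^{-1}\log(2|m|\,|i-j|)$. This gives (2). ∎

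Fix $b\in\mathbb C$. From now on, implied constants depend only on $b$ and $z^0$. For a positive integer $N$ put
$$v(N)=(\lfloor N\operatorname{Re}b\rfloor,\ \lfloor N\operatorname{Im}b\rfloor,\ N)\in\mathbb Z^3,$$
and define
$$k^{(r)}=(v(2^r),\,v(4^r),\,0)\in\mathbb Z^7.$$

Write $N=2^r$. We join $p(k^{(r)})$ to $p(k^{(r+1)})$ by an arc $\gamma_r$ made of at most eight arcs from Claim 1, in four steps:

- (i) change the first triple from $v(N)$ to $v(2N)$, one coordinate at a time;
- (ii) raise the last coordinate from $0$ to $N^2$;
- (iii) change the second triple from $v(N^2)$ to $v(4N^2)$, one coordinate at a time;
- (iv) lower the last coordinate to $0$.

**Claim 2.** *For large $r$, the function $\Phi$ has no pole on $\gamma_r$, and $\|\Phi-b\|=O(2^{-r})$ on $\gamma_r$.*

*Proof.* Put
$$s=z_7,\qquad c=z_3,\qquad c'=z_6,\qquad u=z_1+iz_2-bz_3,\qquad u'=z_4+iz_5-bz_6.$$
Then
$$\Phi-b=\frac{su+u'}{sc+c'}.$$

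In step (i), Claim 1 shows that $\|s\|$, $\|u'\|$ and $\|c'-N^2\|$ are $O(1)$, and that $\|u\|$ and $\|c\|$ are $O(N)$. Hence
$$\|su+u'\|=O(N),\qquad \|sc+c'-N^2\|=O(N).$$
So $\|\Phi-b\|=O(1/N)$.

In step (iii), the norms $\|s-N^2\|$, $\|c-2N\|$ and $\|u\|$ are $O(1)$, while $\|u'\|$ and $\|c'\|$ are $O(N^2)$. Hence
$$\|su+u'\|=O(N^2),\qquad \|sc+c'-2N^3\|=O(N^2).$$
Again $\|\Phi-b\|=O(1/N)$.

In steps (ii) and (iv), both $\xi=u/c$ and $\xi'=u'/c'$ have norm $O(1/N)$, and
$$\Phi-b=\xi+(\xi'-\xi)\rho,\qquad\text{where }\rho=\frac{c'}{sc+c'}.$$
It remains to bound $\|\rho\|$. We have $c'/c=q(1+\eta)$ with $\|\eta\|=O(1/N)$, where $q=N/2$ in step (ii) and $q=2N$ in step (iv). With $g=q/(s+q)$, this gives
$$\rho=\frac{g(1+\eta)}{1+g\eta}.$$

By Claim 1 (3) and the choice of $z^0$, we have $\operatorname{Re}s\ge0$ throughout. Thus $|g|\le1$. The variation of $g$ along a vertical segment and along the horizontal segment is at most, respectively,
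$$\int_{-\infty}^{\infty}\frac{q\,dy}{q^2+y^2}=\pi,\qquad \int_0^\infty\frac{q\,dy}{(q+y)^2}=1.$$
So $\|g\|\le2+2\pi$, and therefore $\|\rho\|=O(1)$ for large $N$. ∎

Next we make $t$ accumulate everywhere. Choose a dense sequence $(\tau_m)$ in $U$. For each $m$, let $\sigma_m$ be a polygonal path in $U$ that goes from $i$ to $\tau_m$ and returns the same way.

Its lift from $p(k^{(r)})$ is closed, and on this lift $z-k^{(r)}$ is independent of $r$. For fixed $m$, the norms $\|su+u'\|$ and $\|sc+c'-4^r\|$ are therefore $O_m(1)$ and $O_m(2^r)$. It follows that $\|\Phi-b\|\to0$ on this lift as $r\to\infty$.

Let Claim 2 hold for $r\ge r_0$. Choose $r_0<r_1<r_2<\cdots$ such that $\|\Phi-b\|\le2^{-m}$ on the lift of $\sigma_m$ from $p(k^{(r_m)})$.

The germ $\psi$ determines a point $P_0\in\mathcal R$ with $\Phi(P_0)=x_0$ and $d\Phi(P_0)\ne0$. Join $P_0$ to $p(k^{(r_0)})$ by a piecewise analytic arc avoiding the poles of $\Phi$. Then follow $\gamma_{r_0},\gamma_{r_0+1},\dots$, inserting the lift of $\sigma_m$ just before $\gamma_{r_m}$. We obtain a path $\gamma:[0,1)\to\mathcal R$ with
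$$\int_\gamma|d\Phi|<\infty,\qquad \Phi\circ\gamma\to b,$$
along which $t$ accumulates at every point of $\mathbb P^1$.

Each compact piece of $\gamma$ meets the discrete set of critical points of $\Phi$ finitely often. We go around these points by detours so small that their images under $\Phi$ and $t$ have summable lengths. The properties above are preserved.

Now $\Phi$ is locally invertible at every point of $\gamma$. Put $\delta=\Phi\circ\gamma$ on $[0,1)$ and $\delta(1)=b$. Then $\psi$ continues along $\delta|_{[0,1)}$, and its values are $t\circ\gamma$. Q.E.D.

*Proof of the Corollary.* Regard $\Phi$ as a rational function of $z_1,\dots,z_7$, and put
$$D=\frac{\partial}{\partial t}+\sum_{j=1}^7\frac1{2\pi i(t-j)}\frac{\partial}{\partial z_j},\qquad W=\frac{D}{D\Phi}.$$
The seven functions $e^{2\pi iz_j}/(t-j)$ are independent first integrals of $W$. Their common level sets are the surfaces $\mathcal R$.

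Consider an initial point at which $t\in U$, the denominator of $\Phi$ is nonzero, and $D\Phi\ne0$. Since $W\Phi=1$, the solution through this point is a local inverse of $\Phi|_{\mathcal R}$, up to a translation of time. The proof above applies to every choice of the $\kappa_j$, and gives the assertion. ∎

## §2. Applications to exponential equations

We first show that the degree two in the Main Theorem cannot be lowered, however many logarithms are used.

Let $p_1,\dots,p_n\in\mathbb C$ be distinct, and put
$$A=a_0+\sum_j a_j\log(t-p_j),\qquad B=b_0+\sum_j b_j\log(t-p_j).$$
Assume that $\Phi=A/B$ is defined and nonconstant. Let $T\subset\{p_1,\dots,p_n,\infty\}$ be the set of poles of $dA$ and $dB$. Let $\mathcal R$ now be a connected covering of $\mathbb P^1\setminus T$ on which $A$ and $B$ are single-valued.

Let $E$ be the set of $b\in\mathbb C$ for which $dA-b\,dB$ has residue zero at some point of $T$. It has at most $n+1$ elements.

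**Theorem (2.1).** *Let $\gamma:[0,1)\to\mathcal R$ be a locally rectifiable path such that $\Phi\circ\gamma$ has finite length and tends to $b\in\mathbb C\setminus E$. Then $\gamma$ converges in $\mathcal R$. Thus, outside $E$, a path of finite length leads to at most an algebraic singularity of the inverse of $\Phi$.*

*Proof.* The form $\omega=dA-b\,dB$ has a simple pole at every point of $T$. So the rational function $dB/\omega$ has poles only at zeros of $\omega$.

Around these zeros choose pairwise disjoint closed discs $\Delta'_k\subset\mathbb P^1\setminus T$, and smaller concentric closed discs $\Delta_k$. Outside $\bigcup\Delta_k$ we have $|dB|\le C|\omega|$ for some $C>0$.

After discarding an initial piece of $\gamma$, we may assume that $|\Phi-b|\le1/(2C)$ on it. Differentiating $A-bB=(\Phi-b)B$ gives
$$\omega=(\Phi-b)\,dB+B\,d\Phi.$$
Hence, on the part of $\gamma$ lying over the complement of $\bigcup\Delta_k$,
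$$|\omega|\le2|B|\,|d\Phi|.\tag{$*$}$$
Let $\lambda(s)$ be the integral of $|\omega|$ over that part of $\gamma|_{[0,s]}$.

A *visit* begins when $t\circ\gamma$ meets some $\Delta_k$, and ends when it next meets $\partial\Delta'_k$. Each completed visit increases $\lambda$ by at least a fixed positive amount. During any visit, the oscillation of $B$ is bounded by a fixed constant. Between visits we have $|dB|\le C\,d\lambda$. Consequently
$$|B(\gamma(s))|\le C'(1+\lambda(s))$$
for some constant $C'$.

By $(*)$, we get $d\log(1+\lambda)\le2C'|d\Phi|$. Since $\Phi\circ\gamma$ has finite length, $\lambda$ is bounded. In particular, only finitely many visits are completed.

So $t\circ\gamma$ eventually stays either in one $\Delta'_k$ or outside all the $\Delta_k$. In the second case it has finite $|\omega|$-length. It then converges in $\mathbb P^1\setminus T$, because the simple poles of $\omega$ are at infinite distance.

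In both cases $\gamma$ eventually stays in a compact subset of $\mathcal R$. Its cluster set is a nonempty connected subset of the discrete set $\Phi^{-1}(b)$, hence a single point. ∎

**Example.** With $t=e^z$, the equation $e^z+e^{xz}=1$ becomes $x=\log(1-t)/\log t$. The argument of the Example in §0 shows that every real number is singular for $z(x)$. On the other hand, $E=\{0,1\}$. So a nonalgebraic singularity over any other point of $\mathbb C$ is reached only along paths of infinite length. ∎

Finally, consider the system in the unknowns $z_1,\dots,z_7$ with parameter $x$:
$$e^{2\pi iz_j}+j=e^{2\pi iz_1}+1\quad(2\le j\le7),$$
$$z_7(z_1+iz_2)+z_4+iz_5=x\,(z_7z_3+z_6).$$

**Proposition (2.2).** *Let $K\subset\mathbb C$ be countable, and let $b\notin K$. There are a path of finite length in $\mathbb C\setminus K$ ending at $b$ and a germ of a nonsingular solution $z(x)$ at its initial point, such that the germ continues along the path up to, but not including, the endpoint.*

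*Proof.* The first six equations define the surface $\mathcal R$ of §1 with $\kappa_j=1$ and $t=e^{2\pi iz_1}+1$. Their differentials are independent. Choose $P_0\in\mathcal R$ with $z_7z_3+z_6\neq0$, $d\Phi\ne0$ and $\Phi(P_0)\notin K$. This gives a nonsingular solution germ. Let $\delta$ be the path of the Main Theorem.

Subdivide $\delta|_{[0,1)}$ into a locally finite sequence of arcs. Make them so short that the $m$-th arc lies in a disc on which the corresponding branch of $z(x)$ is holomorphic, and on which the oscillation of $t$ tends to $0$ as $m\to\infty$.

Replace each arc by its chord. Then move the vertices one after another, keeping the initial one fixed. Move the $m$-th vertex by less than $2^{-m}$, within the two adjacent discs, so that the chord arriving there misses $K$. This is possible because, from a point outside $K$, only countably many directions meet $K$.

The new path has finite length, misses $K$, and tends to $b$. The continuation along it uses the same branches as before. So $t=e^{2\pi iz_1}+1$ still has no limit at the endpoint. ∎

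One may take for $K$ any countable exponentially closed subfield. Thus it is not enough for continuation that the path has finite length and that all its points, including the endpoint, are generic.
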